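\documentclass[a4paper]{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\iiff}{\Leftrightarrow}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\ps}{\Diamond}
\newcommand{\nec}{\Box}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\lan}{\mathcal L}
\newcommand{\gtl}{\mathsf{GTL}}
\newcommand{\iltl}{\mathsf{iLTL}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\cnot}{\mathop{\mathsf{not}}}
\newcommand{\cand}{\mathbin{\mathsf{and}}}
\newcommand{\all}[1]{\langle #1\rangle}
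\newcommand{\dn}{{\downarrow}}

\title{G\"odel Temporal Logic without Co-implication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known complete calculi for G\"odel temporal logic ($\gtl$) use co-implication.
We axiomatize $\gtl$ without this connective and determine when a finite calculus exists.
If the language has `until', we give a finite complete calculus.
If it has only `next', `eventually' and `henceforth', we give a complete calculus with an infinite family of induction rules, and prove that no finite calculus is complete.
The last two results also hold for intuitionistic linear temporal logic, which answers a question of Zenger in the negative.
\end{abstract}

\section{Introduction}

Among the non-classical bases proposed for linear temporal logic ($\sf LTL$), G\"odel--Dummett logic is unusually well behaved.
Aguilera, Di\'eguez, Fern\'andez-Duque and McLean showed that the resulting logic $\gtl$ has equivalent fuzzy and Kripke semantics and is {\sc pspace}-complete~\cite{time}.
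They then found a finite complete calculus for the tenses `next', `eventually' and `henceforth'~\cite{calc}, and later extended it to `until' and the past tenses~\cite{aij}.
Both calculi rely on co-implication, a connective that is not definable in G\"odel logic.
Our aim is to remove it.

The same difficulty arises for intuitionistic linear temporal logic ($\iltl$, also called $\sf ITL^e$), which is interpreted on expanding posets.
This logic is decidable~\cite{tocl}, and its fragment with `next' and `eventually' has a finite calculus~\cite{eventually}.
For `henceforth' there are sound finite systems~\cite{jelia,jungle}, an infinitary calculus~\cite{infinitary} and a cyclic calculus~\cite{cyclic}.
Fern\'andez-Duque, McLean and Zenger~\cite{biltl} obtained a finite complete Hilbert calculus, again by adding co-implication.
Zenger~\cite[Question 10]{zenger} asks whether $\iltl$ with all three tenses can be finitely axiomatized without it, and expects a positive answer.

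We prove three results, none of which has co-implication in the language.
First, $\gtl$ with `until' has a finite complete calculus (Theorem~\ref{thmGodel}).
In the full language it is enough to combine G\"odel logic, familiar $\sf LTL$ axioms, and the constant domain axiom $\nec(\varphi\vee\psi)\imp\nec\varphi\vee\ps\psi$.
The past tenses may be included, so co-implication can be dropped from the completeness theorem of~\cite{aij}.
Second, with or without `until', both $\gtl$ and $\iltl$ are axiomatized by an explicit infinite family of finitary rules, which we call \emph{chain induction} (Theorems~\ref{thmGodel} and~\ref{thmInt}).
This covers the fragment of $\gtl$ with `next' and `eventually', for which a calculus was anticipated in~\cite{calc}.
Third, without `until' an infinite family is unavoidable (Theorem~\ref{thmNeg}).
Over `next', `eventually' and `henceforth', no logic between $\iltl$ and $\gtl$ is finitely axiomatizable, or even axiomatizable with a bounded number of variables.
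Here rules are required, as usual, to preserve global truth in models.

Our completeness proofs follow the plan of~\cite{calc,eventually}: describe worlds of the canonical model by finitely many formulas, show by induction that eventualities can be fulfilled, and unwind.
Co-implication allows a world to describe the worlds above it.
We instead apply induction to a whole chain of worlds, seen from its top.
With `until', induction on chains reduces to two fixed rules, through an argument on the number of formulas true at a world.
For the negative result we build non-standard algebras whose subalgebras with few generators behave like models.
This general strategy goes back to Monk~\cite{monk}; the closest result that we know is the non-finite axiomatizability of dynamic topological logic~\cite{dtl}.

\section{Syntax and semantics}

Formulas are given by the grammar
\[\varphi,\psi ::= \bot \mid p \mid \varphi\wedge\psi \mid \varphi\vee\psi \mid \varphi\imp\psi \mid \nx\varphi \mid \varphi\U\psi \mid \nec\varphi ,\]
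where $p$ ranges over a countably infinite set of variables.
The symbols $\neg$, $\top$ and $\iiff$ are the usual abbreviations, and $\ps\varphi$ stands for $\top\U\varphi$.
Implication binds less tightly than $\wedge$ and $\vee$.
Empty conjunctions are $\top$ and empty disjunctions are $\bot$.
We consider the five \define{fragments}
\[\lan_\ps,\quad \lan_\nec,\quad \lan_{\ps\nec},\quad \lan_{\mathsf U},\quad \lan_{\mathsf U\nec},\]
each having the propositional connectives, $\nx$, and the tenses in its subscript.
The language of~\cite{calc} is $\lan_{\ps\nec}$ with co-implication added.
As in that paper, we read the intuitionistic order downward.

\begin{defn}
An \define{expanding model} consists of a poset $(X,\leq)$, a monotone function $S\colon X\to X$, and a downward closed set of points for each variable.
The clauses for variables, $\bot$, $\wedge$ and $\vee$ are as usual, and
\[\begin{array}{lcl}
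x\models\varphi\imp\psi &\text{iff}& \text{every $y\leq x$ with $y\models\varphi$ has $y\models\psi$,}\\
x\models\nx\varphi &\text{iff}& Sx\models\varphi,\\
x\models\varphi\U\psi &\text{iff}& \text{for some $n\geq0$, $S^nx\models\psi$ and $S^mx\models\varphi$ for all $m<n$,}\\
x\models\nec\varphi &\text{iff}& S^nx\models\varphi\text{ for all $n\geq 0$.}
\end{array}\]
A \define{G\"odel model} is an expanding model on a set $W\times T$, where $W$ is a linear order, $(w,t)\leq(w',t')$ means that $w\leq w'$ and $t=t'$, and $S(w,t)=(w,st)$ for some function $s\colon T\to T$.
A formula is \define{globally true} in a model if it holds at every point.
The logics $\iltl$ and $\gtl$ consist of the formulas globally true in all expanding models and in all G\"odel models, respectively.
\end{defn}

Truth of every formula is downward closed, and $\iltl\subseteq\gtl$.
G\"odel models are the bi-relational models of~\cite{calc}.
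They validate the same formulas as the real-valued semantics~\cite{time,aij}, so our results on $\gtl$ apply to that semantics as well.

\begin{defn}\label{defFinite}
A \define{rule} $\varphi_1,\dots,\varphi_m/\varphi$ may be used in all its substitution instances; an axiom is a rule with $m=0$.
A rule is \define{sound} for a class of models if its conclusion is globally true in each model of the class in which its premises are.
A logic is \define{finitely axiomatizable} if it is the set of formulas derivable from finitely many rules that are sound for G\"odel models.
\end{defn}

Every rule sound for expanding models is sound for G\"odel models.
This includes modus ponens, necessitation and the usual induction rules.

\section{The calculi}

To state chain induction we need formulas that describe several worlds at once.
A \define{$d$-chain} is a sequence $x_0\geq\dots\geq x_d$.
A \define{$d$-condition} is a classical Boolean combination of expressions $[\varphi]_k$, where $\varphi$ is a formula and $0\leq k\leq d$.
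We write the classical connectives as $\cnot$, $\cand$ and $\supset$.
A chain satisfies $[\varphi]_k$ if $x_k\models\varphi$.
The condition $\nx B$ is obtained from $B$ by replacing each $[\varphi]_k$ with $[\nx\varphi]_k$.
Thus a chain satisfies $\nx B$ exactly when its image under $S$ satisfies $B$.

Put a $d$-condition $B$ in conjunctive normal form.
Given a clause, let $\alpha_k$ be the conjunction of those $\varphi$ for which $\cnot[\varphi]_k$ is one of its literals, and $\beta_k$ the disjunction of those $\varphi$ for which $[\varphi]_k$ is.
Translate the clause as
\[\alpha_0\imp\beta_0\vee\big(\alpha_1\imp\beta_1\vee(\dots\vee(\alpha_d\imp\beta_d)\dots)\big),\]
and let $\all B$ be the conjunction of these translations.

\begin{lem}\label{lemAll}
The formula $\all B$ holds at $x$ if and only if every $d$-chain with $x_0\leq x$ satisfies $B$.
\end{lem}

\begin{proof}
The translation of a clause fails at $x$ exactly when there are $x\geq x_0\geq\dots\geq x_d$ with $\alpha_k$ true and $\beta_k$ false at each $x_k$.
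These are the chains below $x$ that falsify the clause.
\end{proof}

\begin{defn}
Consider the following groups of axioms and rules.
\begin{enumerate}[label={\Roman*.},ref={\Roman*}]
\item\label{gInt} \textbf{Intuitionistic logic:} a standard finite set of axioms, and modus ponens.
\item\label{gNext} \textbf{Next:} the rule $\varphi/\nx\varphi$ and the axioms
\[\neg\nx\bot,\qquad \nx(\varphi\vee\psi)\imp\nx\varphi\vee\nx\psi,\qquad \nx(\varphi\imp\psi)\imp(\nx\varphi\imp\nx\psi).\]
\item\label{gFix} \textbf{Fixed point axioms:}
\[\varphi\U\psi\iiff\psi\vee\big(\varphi\wedge\nx(\varphi\U\psi)\big),\qquad \nec\psi\iiff\psi\wedge\nx\nec\psi.\]
\item\label{gLin} \textbf{G\"odel axioms:}
\[(\varphi\imp\psi)\vee(\psi\imp\varphi),\qquad (\nx\varphi\imp\nx\psi)\imp\nx(\varphi\imp\psi).\]
\item\label{gRel} \textbf{Relative induction:}
\[\frac{\nx\rho\imp\rho\qquad \rho\vee(\psi\vee\nx\chi\imp\chi)}{\rho\vee(\varphi\U\psi\imp\chi)}
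\qquad
\frac{\nx\rho\imp\rho\qquad \rho\vee(\chi\imp\psi\wedge\nx\chi)}{\rho\vee(\chi\imp\nec\psi)}\]
\item\label{gChain} \textbf{Chain induction,} for each $d$-condition $B$:
\[\frac{\all{B\supset\nx B}\qquad \all{B\supset\cnot[\psi]_d}}{\all{B\supset\cnot[\varphi\U\psi]_d}}
\qquad
\frac{\all{B\supset\nx B}\qquad \all{B\supset[\psi]_d}}{\all{B\supset[\nec\psi]_d}}\]
\end{enumerate}
The finite calculus $\GF$ consists of \ref{gInt}--\ref{gRel}.
The calculus $\GC$ consists of \ref{gInt}--\ref{gLin} and \ref{gChain} for $d=1$.
The calculus $\IC$ consists of \ref{gInt}--\ref{gFix} and \ref{gChain} for all $d\geq0$.
Over a given fragment, only instances belonging to that fragment are allowed.
\end{defn}

\begin{prop}\label{propSound}
The rules of $\IC$ are sound for expanding models, and those of $\GF$ and $\GC$ are sound for G\"odel models.
\end{prop}

\begin{proof}
Groups \ref{gInt}--\ref{gLin} are standard.
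For \ref{gRel}, suppose that $\rho$ fails at $x$.
By the first premise it fails at every $S^nx$.
Hence the implication in the second premise holds at $S^ny$ for all $n$ and all $y\leq x$.
Ordinary induction along the orbit of $y$ gives the conclusion.

For \ref{gChain}, take a chain satisfying $B$.
By Lemma~\ref{lemAll} and the first premise, all its images under $S^n$ satisfy $B$.
The second premise then says that $\psi$ is false at every $S^nx_d$ (for the first rule), or true at every $S^nx_d$ (for the second).
\end{proof}

Over $\lan_{\mathsf U\nec}$, group \ref{gRel} may be replaced by the rule $\varphi/\nec\varphi$ and the valid axioms
\begin{gather*}
\nec(\psi\vee\nx\chi\imp\chi)\imp(\varphi\U\psi\imp\chi),\qquad
\nec(\chi\imp\psi\wedge\nx\chi)\imp(\chi\imp\nec\psi),\\
\nec(\varphi\vee\psi)\imp\nec\varphi\vee\ps\psi .
\end{gather*}
The last is the constant domain axiom of~\cite{jelia,jungle}.
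Indeed, from $\nx\rho\imp\rho$ the first axiom yields $\ps\rho\imp\rho$.
From $\rho\vee\xi$ the third then yields $\rho\vee\nec\xi$, and both rules of \ref{gRel} follow.

\section{The canonical model}

In this section and the next three we fix a fragment and one of the three calculi, and write $\vdash$ for derivability.
A \define{prime theory} is a set of formulas that contains all theorems, is closed under modus ponens, omits $\bot$, and contains a disjunct of each of its disjunctions.
For prime theories, put
\[\Delta\leq\Gamma \iff \Delta\supseteq\Gamma,\qquad \dn\Gamma=\{\Delta\mid\Delta\leq\Gamma\},\qquad S\Gamma=\{\varphi\mid\nx\varphi\in\Gamma\}.\]

We use the Lindenbaum lemma in its usual form: if no finite conjunction from one set provably implies a finite disjunction from another, then some prime theory contains the first set and is disjoint from the second.
Consequently the theorems are the formulas belonging to all prime theories, and membership obeys the Kripke clauses for the propositional connectives.
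In particular, Lemma~\ref{lemAll} holds for prime theories, with membership in place of truth.
The next lemma is also standard; compare~\cite[Section 5]{calc}.

\begin{lem}\label{lemCan}
The map $S$ is monotone and sends prime theories to prime theories.
If the calculus includes \ref{gLin}, then $\dn\Gamma$ is linearly ordered and $S$ maps it onto $\dn S\Gamma$.
\end{lem}

\begin{proof}
By \ref{gNext}, the operator $\nx$ is provably monotone and commutes with finite conjunctions and disjunctions.
This gives the first claim.

Assume \ref{gLin}.
If $\Delta,\Theta\leq\Gamma$, $\varphi\in\Delta\setminus\Theta$ and $\psi\in\Theta\setminus\Delta$, then $\Gamma$ contains neither $\varphi\imp\psi$ nor $\psi\imp\varphi$, which is impossible.
Now let $\Theta\leq S\Gamma$.
We need a prime theory containing $\Gamma\cup\{\nx\theta\mid\theta\in\Theta\}$ and omitting $\nx\eta$ for every $\eta\notin\Theta$.
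If there were none, we would have $\vdash\gamma\wedge\nx\theta\imp\nx\eta$ for some $\gamma\in\Gamma$, $\theta\in\Theta$ and $\eta\notin\Theta$.
Then $\nx(\theta\imp\eta)\in\Gamma$ by \ref{gLin}, so $\theta\imp\eta\in S\Gamma\subseteq\Theta$, a contradiction.
\end{proof}

\section{Characteristic conditions}

Fix a finite set $\Sigma$ of formulas closed under subformulas.
The \define{label} of $\Gamma$ is $\ell(\Gamma)=\Gamma\cap\Sigma$, and $L(\Gamma)=\{\ell(\Delta)\mid\Delta\leq\Gamma\}$.
The \define{type} of $\Gamma$ is defined by recursion on $|\Sigma\setminus\Gamma|$:
\[\tau(\Gamma)=\big(\ell(\Gamma),\ \{\tau(\Delta)\mid\Delta\leq\Gamma,\ \ell(\Delta)\neq\ell(\Gamma)\}\big).\]
By the same induction there are finitely many types.
Note that $\tau(\Gamma)$ determines $L(\Gamma)$.
Two $d$-chains of prime theories are \define{equivalent} if corresponding entries have the same type.

\begin{lem}\label{lemDef}
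Every set of $d$-chains closed under equivalence is the set of chains satisfying some $d$-condition.
\end{lem}

\begin{proof}
It suffices to define each type $\sigma=(\lambda,E)$ by a $0$-condition $C_\sigma$, since we can then change indices and take finite Boolean combinations.
We use induction on $|\Sigma\setminus\lambda|$.
A theory $\Gamma$ has type $\sigma$ if and only if $\ell(\Gamma)=\lambda$ and, for every type $\sigma'$ whose label strictly contains $\lambda$,
\[\all{\cnot C_{\sigma'}}\notin\Gamma\iff\sigma'\in E.\]
This is a $0$-condition.
\end{proof}

A \define{forest} is a poset in which the elements above any given element are linearly ordered.
A \define{tree} is a forest with a greatest element, its root.

\begin{lem}\label{lemType}
\begin{enumerate}
\item\label{itSame} If the calculus includes \ref{gLin}, then comparable theories with the same label have the same type.
\item\label{itTransfer} Let $\tau(\Gamma)=\tau(\Gamma')$, let $P$ be a finite forest, and let $h\colon P\to\dn\Gamma$ be monotone.
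Then there is a monotone $h'\colon P\to\dn\Gamma'$ with $\ell\circ h'=\ell\circ h$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first item, let $\Delta\leq\Gamma$ have the same label.
By linearity, every theory below $\Gamma$ with a different label is below $\Delta$.

For the second, use induction on $|\Sigma\setminus\Gamma|$.
The nodes $x$ with $\ell(h(x))=\ell(\Gamma)$ form an upward closed set; send them to $\Gamma'$.
For each maximal remaining node $x$, choose $\Delta'\leq\Gamma'$ with the type of $h(x)$.
Apply the induction hypothesis to map the subtree rooted at $x$ into $\dn\Delta'$.
These subtrees are disjoint, and nodes in different ones are incomparable, so the resulting map is monotone.
\end{proof}

\section{Induction in the canonical model}

We now isolate the one property of the induction rules that completeness requires.

\begin{defn}
A set $R$ of $d$-chains of prime theories is \define{invariant} if it is closed under equivalence and under applying $S$ to all entries.
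Write $R^*$ for the set of last entries of its chains.
The calculus is \define{$d$-inductive} if the following hold for every $\Sigma$ and every invariant $R$.
\begin{enumerate}[(a)]
\item If $\varphi\U\psi\in\Sigma$ and no member of $R^*$ contains $\psi$, then none contains $\varphi\U\psi$.
\item If $\nec\psi\in\Sigma$ and every member of $R^*$ contains $\psi$, then every member contains $\nec\psi$.
\end{enumerate}
\end{defn}

\begin{prop}\label{propChain}
Over every fragment, $\GC$ is $1$-inductive and $\IC$ is $d$-inductive for all $d$.
\end{prop}

\begin{proof}
Let $B$ define $R$, by Lemma~\ref{lemDef}.
Under the hypothesis of (a) or (b), both premises of the corresponding rule of \ref{gChain} belong to every prime theory.
They are therefore theorems, and so is the conclusion.
Now apply Lemma~\ref{lemAll}.
\end{proof}

The next proposition is the reason why `until' permits a finite calculus.

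\begin{prop}\label{propUntil}
Over $\lan_{\mathsf U}$ and $\lan_{\mathsf U\nec}$, the calculus $\GF$ is $1$-inductive.
\end{prop}

\begin{proof}
Let $R$ be an invariant set of $1$-chains, defined by a condition $B$.
The set $R^*$ is closed under $S$.
We begin with two observations.

First,
\begin{equation}\label{eqStar}
\text{if $(\Gamma,\Delta)\in R$, if $\Gamma,\Theta\leq\Gamma'$, and if $\ell(\Theta)=\ell(\Delta)$, then $\Theta\in R^*$.}
\end{equation}
Indeed, $\Gamma$, $\Delta$ and $\Theta$ are pairwise comparable.
If $\Theta\leq\Gamma$, then $(\Gamma,\Theta)$ is equivalent to $(\Gamma,\Delta)$ by Lemma~\ref{lemType}(\ref{itSame}).
Otherwise $\Delta\leq\Gamma\leq\Theta$, so all three have the same label, and $(\Theta,\Theta)$ is equivalent to $(\Gamma,\Delta)$.

Second, suppose that a set of pairs, which we call \emph{bad}, is closed under $S$ and is defined by a $1$-condition $B'$.
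Put $\rho=\all{\cnot B'}$.
Then $\rho\notin\Gamma'$ exactly when there is a bad pair $(\Gamma,\Delta)$ with $\Gamma\leq\Gamma'$.
Since $S$ is monotone, $\rho\notin\Gamma'$ implies $\rho\notin S\Gamma'$.
Hence $\vdash\nx\rho\imp\rho$.

Let $N=|\Sigma|$.
For $0\leq j\leq N+1$, let $\theta_j$ be the disjunction of the conjunctions of all $j$-element subsets of $\Sigma$.
Thus $\theta_j\in\Delta$ if and only if $|\ell(\Delta)|\geq j$.
In particular $\theta_0=\top$ and $\theta_{N+1}=\bot$.

\medskip\noindent\textbf{(a)}
Suppose that no member of $R^*$ contains $\psi$.
Put $Y_j=\theta_j\U(\theta_j\wedge\psi)$, so that
\begin{equation}\label{eqY}
\vdash Y_j\iiff\theta_j\wedge(\psi\vee\nx Y_j).
\end{equation}
We show by downward induction on $j$ that no member of $R^*$ contains $Y_j$.
For $j=N+1$ this follows from \eqref{eqY}.

Assume it for $j+1$.
Then no member of $R^*$ contains $\psi\vee\nx Y_{j+1}$.
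Call $(\Gamma,\Delta)\in R$ bad if $Y_j\in\Delta$.
The bad pairs are defined by $B\cand[Y_j]_1$, and they are closed under $S$ by \eqref{eqY}, since $\psi\notin\Delta$.
Let $\rho$ be as above.
We claim that
\begin{equation}\label{eqPremU}
\vdash\rho\vee(\psi\vee\nx Y_{j+1}\imp Y_{j+1}).
\end{equation}
Suppose that $\rho\notin\Gamma'$, and take a bad pair $(\Gamma,\Delta)$ with $\Gamma\leq\Gamma'$.
Let $\Theta\leq\Gamma'$ contain $\psi\vee\nx Y_{j+1}$.
As $\Delta$ omits this formula, linearity gives $\Theta\supseteq\Delta$.
As $\Theta\notin R^*$, observation \eqref{eqStar} gives $\ell(\Theta)\neq\ell(\Delta)$.
Hence $|\ell(\Theta)|>|\ell(\Delta)|\geq j$.
So $\theta_{j+1}\in\Theta$, and $Y_{j+1}\in\Theta$ by \eqref{eqY}.
This proves \eqref{eqPremU}.

We may replace $\psi$ by the stronger formula $\theta_j\wedge\psi$ in \eqref{eqPremU}.
The first rule of \ref{gRel} then gives $\vdash\rho\vee(Y_j\imp Y_{j+1})$.
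For a bad pair $(\Gamma,\Delta)$ we have $\rho\notin\Gamma$, and so $Y_{j+1}\in\Delta$, contrary to the induction hypothesis.
Thus there are no bad pairs, which completes the induction.

Finally, $\vdash\psi\vee\nx Y_0\imp Y_0$.
The same rule with $\rho=\bot$ gives $\vdash\varphi\U\psi\imp Y_0$, and (a) follows.

\medskip\noindent\textbf{(b)}
Suppose that every member of $R^*$ contains $\psi$.
Put $Z_j=(\psi\U\theta_j)\vee\nec\psi$.
By \ref{gNext} and \ref{gFix},
\begin{equation}\label{eqZ}
\vdash Z_j\iiff\theta_j\vee(\psi\wedge\nx Z_j).
\end{equation}
We show by upward induction on $j$ that every member of $R^*$ contains $Z_j$.
For $j=0$ this follows from \eqref{eqZ}.

Assume it for $j$.
Then every member of $R^*$ contains $\psi\wedge\nx Z_j$.
Call $(\Gamma,\Delta)\in R$ bad if $Z_{j+1}\notin\Delta$.
The bad pairs are defined by $B\cand\cnot[Z_{j+1}]_1$, and they are closed under $S$ by \eqref{eqZ}, since $\psi\in\Delta$.
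For the associated $\rho$ we claim that
\begin{equation}\label{eqPremBox}
\vdash\rho\vee(Z_j\imp\psi\wedge\nx Z_j).
\end{equation}
Otherwise there are $\Gamma'$, a bad pair $(\Gamma,\Delta)$ with $\Gamma\leq\Gamma'$, and a theory $\Theta\leq\Gamma'$ that contains $Z_j$ and omits $\psi\wedge\nx Z_j$.
By linearity $\Theta\subseteq\Delta$.
By \eqref{eqZ} we have $\theta_j\in\Theta$ and $\theta_{j+1}\notin\Delta$, so $|\ell(\Theta)|\geq j\geq|\ell(\Delta)|$.
Hence $\ell(\Theta)=\ell(\Delta)$, and $\Theta\in R^*$ by \eqref{eqStar}.
This is a contradiction, since $\Theta$ omits $\psi\wedge\nx Z_j$.

From \eqref{eqPremBox}, the second rule of \ref{gRel} gives $\vdash\rho\vee(Z_j\imp\nec\psi)$.
A bad pair $(\Gamma,\Delta)$ would therefore have $\nec\psi\in\Delta$, and hence $Z_{j+1}\in\Delta$.
So there are no bad pairs, which completes the induction.

Finally, the first rule of \ref{gRel} with $\rho=\chi=\bot$ gives $\vdash\neg(\psi\U\bot)$.
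Thus $\vdash Z_{N+1}\imp\nec\psi$, and (b) follows.
\end{proof}

\section{Completeness}

It remains to build models.
We do so step by step, in a variant of the unwinding of quasimodels in~\cite{time,aij}.
A label $\lambda$ has a \define{demand} for each formula $\varphi\U\psi\in\lambda$ and each formula $\nec\psi\in\Sigma\setminus\lambda$.
A label \define{meets} the first kind of demand if it contains $\psi$, and the second if it omits $\psi$.
By \ref{gFix}, a demand of $\ell(\Delta)$ that is not met by $\ell(\Delta)$ is also a demand of $\ell(S\Delta)$.

\begin{lem}\label{lemRun}
Suppose that the calculus is $d$-inductive, and take a $d$-chain and a demand of the label of its last entry.
By finitely many operations, each of which applies $S$ or passes to an equivalent chain, we can reach a chain whose last entry has a label meeting the demand.
\end{lem}

\begin{proof}
The reachable chains form an invariant set containing the given chain.
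Apply (a) or (b) to this set.
\end{proof}

\begin{lem}\label{lemTruth}
Let $S$ be a monotone function on a poset $X$, and let $\lambda$ assign a label to each point.
Suppose that the following hold for all $x\in X$.
\begin{enumerate}[label={\rm(M\arabic*)},leftmargin=*]
\item If $y\leq x$, then $\lambda(y)\supseteq\lambda(x)$.
\item There is a prime theory $\Delta$ with $\lambda(x)=\ell(\Delta)$ and $\lambda(Sx)=\ell(S\Delta)$.
\item If $\alpha\imp\beta\in\Sigma\setminus\lambda(x)$, there is $y\leq x$ with $\alpha\in\lambda(y)$ and $\beta\notin\lambda(y)$.
\item Each demand of $\lambda(x)$ is met by some $\lambda(S^nx)$.
\end{enumerate}
Make each variable true at the points whose labels contain it.
Then, for $\varphi\in\Sigma$, we have $x\models\varphi$ if and only if $\varphi\in\lambda(x)$.
\end{lem}

\begin{proof}
Use induction on formulas.
The propositional cases and $\nx$ follow from (M1)--(M3).
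If $\varphi\U\psi\in\lambda(x)$, take the least $n$ with $\psi\in\lambda(S^nx)$, which exists by (M4).
By (M2) and \ref{gFix}, the formulas $\varphi\U\psi$ and $\varphi$ belong to $\lambda(S^mx)$ for all $m<n$.
Conversely, if $x\models\varphi\U\psi$, then (M2) and \ref{gFix} carry $\varphi\U\psi$ back from a witness to $\lambda(x)$.
For $\nec$, one direction follows from (M2) and \ref{gFix}, and the other from (M4).
\end{proof}

\begin{theorem}\label{thmGodel}
The finite calculus $\GF$ is sound and complete for $\gtl$ over $\lan_{\mathsf U}$ and $\lan_{\mathsf U\nec}$.
The calculus $\GC$ is sound and complete for $\gtl$ over each of the five fragments.
\end{theorem}

\begin{proof}
Soundness is Proposition~\ref{propSound}.
In each case the calculus includes \ref{gLin} and is $1$-inductive, by Propositions~\ref{propChain} and~\ref{propUntil}.
Let $\varphi$ be unprovable and let $\Sigma$ be its set of subformulas.

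A \emph{stage} consists of a finite linear order $P$, labellings $\lambda_0,\dots,\lambda_t$ of $P$, a prime theory $\Gamma$, and a monotone map $h\colon P\to\dn\Gamma$, such that:
\begin{enumerate}[(i)]
\item each $\lambda_s$ is order-reversing, and its range is $L(\Xi)$ for some prime theory $\Xi$;
\item for $s<t$ and $x\in P$, the pair $(\lambda_s(x),\lambda_{s+1}(x))$ has the form $(\ell(\Delta),\ell(S\Delta))$;
\item $\lambda_t=\ell\circ h$, and its range is $L(\Gamma)$.
\end{enumerate}
Start with $t=0$, a theory $\Gamma$ omitting $\varphi$, and one point for each label in $L(\Gamma)$.
We use two operations on stages.

\emph{Jump.}
Let $x\in P$ and let $(\Gamma',\Delta')$ be equivalent to $(\Gamma,h(x))$.
Then $L(\Gamma')=L(\Gamma)$.
For each label in this set choose one theory below $\Gamma'$ with that label, choosing $\Delta'$ for $\lambda_t(x)$.
Let $h'(y)$ be the theory chosen for $\lambda_t(y)$.
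Since $\dn\Gamma'$ is linear, $h'$ is monotone.
Replace $(\Gamma,h)$ by $(\Gamma',h')$.

\emph{Step.}
For each label in $L(S\Gamma)$ in turn, use Lemma~\ref{lemCan} to choose $\Delta\leq\Gamma$ such that $S\Delta$ has this label.
Insert a new point $z$ into $P$ with $h(z)=\Delta$, in a position that keeps $h$ monotone.
By (iii), some old point has $\lambda_t$-label $\ell(\Delta)$.
By monotonicity, so does the immediate neighbour $y$ of $z$ on the side of that point.
Set $\lambda_s(z)=\lambda_s(y)$ for all $s\leq t$; this preserves (i)--(iii).
After these insertions, put $\lambda_{t+1}=\ell\circ S\circ h$ and replace $(\Gamma,h)$ by $(S\Gamma,S\circ h)$.
The result is a stage.

Neither operation changes a label already assigned.
Their effects on the chain $(\Gamma,h(x))$ are the two operations of Lemma~\ref{lemRun}.
Hence any demand of $\lambda_t(x)$ can be met at $x$ after finitely many operations.

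Now proceed in rounds.
In each round, go through the points present at its start and the $\mathsf U$- and $\nec$-formulas of $\Sigma$.
For each such point and formula, meet the corresponding demand if the current label has it.
End the round with a step.
Let $W$ be the union of the orders $P$, and label $W\times\mathbb N$ by $\lambda(x,s)=\lambda_s(x)$, with $S(x,s)=(x,s+1)$.

Conditions (M1) and (M2) follow from (i) and (ii).
Condition (M4) holds because an unmet demand persists until it is next treated.
For (M3), let $\alpha\imp\beta\in\Sigma\setminus\lambda_s(x)$.
By (i), $\lambda_s(x)=\ell(\Delta)$ for some $\Delta\leq\Xi$.
Some $\Theta\leq\Delta$ contains $\alpha$ and omits $\beta$, and $\ell(\Theta)=\lambda_s(y)$ for some $y$.
Either $\lambda_s(y)=\lambda_s(x)$, so that $x$ is a witness, or $\lambda_s(y)\supsetneq\lambda_s(x)$, so that $y<x$.
By Lemma~\ref{lemTruth}, we have a G\"odel model falsifying $\varphi$.
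\end{proof}

The past tenses of~\cite{aij} are `yesterday' ($\mathsf Y$), `since' and `has always been'.
They are interpreted in G\"odel models with bijective $S$, by the clauses for $\nx$, $\mathsf U$ and $\nec$ with $S^{-1}$ in place of $S$.

\begin{corollary}
Extend $\lan_{\mathsf U\nec}$ by the past tenses.
Extend $\GF$ by the mirror images of its axioms and rules, and by $\nx\mathsf Y\varphi\iiff\varphi$ and $\mathsf Y\nx\varphi\iiff\varphi$.
This finite calculus is sound and complete for G\"odel models with bijective $S$.
\end{corollary}

\begin{proof}
Soundness follows by symmetry.
The map $\Gamma\mapsto\{\varphi\mid\mathsf Y\varphi\in\Gamma\}$ is now inverse to $S$ on prime theories.
Lemmas~\ref{lemCan} and~\ref{lemRun} and Proposition~\ref{propUntil} hold in both directions, with the same proofs.
Let a stage have labellings indexed by a finite interval of $\mathbb Z$, with a pair $(\Gamma,h)$ satisfying (iii) at each end.
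A point inserted during a step at one end copies all labels of its neighbour $y$, and also copies the value at $y$ of the map at the other end.
Alternate rounds at the two ends.
This labels $W\times\mathbb Z$ so that (M1)--(M4) and their mirror images hold, and Lemma~\ref{lemTruth} extends by symmetry.
\end{proof}

\begin{theorem}\label{thmInt}
The calculus $\IC$ is sound and complete for $\iltl$ over each of the five fragments.
\end{theorem}

\begin{proof}
Again only completeness remains; let $\varphi$ be unprovable and $\Sigma$ its set of subformulas.
Any monotone map $h$ from a finite tree to prime theories can be \emph{saturated}, that is, extended to a larger finite tree on which $\ell\circ h$ satisfies (M3).
To see this, consider a node $x$ and a formula $\alpha\imp\beta\in\Sigma\setminus h(x)$.
If $\alpha\in h(x)$, then $x$ is its own witness.
Otherwise attach a child to $x$, and map it to a theory below $h(x)$ that contains $\alpha$ and omits $\beta$.
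Repeat for the new nodes.
The process ends because each new child has a strictly larger label than its parent.

A stage now consists of finite trees $P_0\subseteq\dots\subseteq P_t$, a labelling $\lambda_s$ of each $P_s$, and a monotone map $h$ on $P_t$ with $\lambda_t=\ell\circ h$.
Start by saturating a single node mapped to a theory that omits $\varphi$.
A \emph{step} saturates $S\circ h$ to obtain $P_{t+1}$, the new map, and $\lambda_{t+1}$.

Let $x\in P_t$, and let $x_0>\dots>x_d=x$ be the path from the root to $x$.
Steps do not alter this path, and they apply $S$ to the chain $(h(x_0),\dots,h(x_d))$.
We can also \emph{jump} to any equivalent chain $(\Gamma'_0,\dots,\Gamma'_d)$, as follows.
Put $h'(x_k)=\Gamma'_k$.
The nodes off the path whose lowest ancestor on the path is $x_k$ form a forest, which $h$ maps into $\dn h(x_k)$.
Define $h'$ on this forest by Lemma~\ref{lemType}(\ref{itTransfer}).
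Then $h'$ is monotone and $\ell\circ h'=\lambda_t$.

Since $\IC$ is $d$-inductive, Lemma~\ref{lemRun} lets us meet any demand of $\lambda_t(x)$ by finitely many steps and jumps.
Proceed in rounds as before.
Let $X=\{(x,s)\mid x\in P_s\}$, ordered as the disjoint union of the trees, with $S(x,s)=(x,s+1)$ and $\lambda(x,s)=\lambda_s(x)$.
Conditions (M1)--(M3) hold by the definition of a step, and (M4) by the choice of rounds.
By Lemma~\ref{lemTruth}, $\varphi$ fails at the root of $P_0$.
\end{proof}

\section{Non-finite axiomatizability}

In this section we work in $\lan_{\ps\nec}$ and treat $\ps$ as primitive.
Let $[n]=\{1,\dots,n\}$.
With $i$ and $j$ ranging over $[n]$, define
\begin{align*}
\pi_n&=(r\iiff\nx r)\wedge\bigwedge_i\Big(q_i\imp r\vee\bigvee_j\big(\nx q_j\wedge(p_i\iiff\nx p_j)\big)\Big),\\
\Phi_n&=\nec\pi_n\wedge q_1\imp r\vee\Big(p_1\imp\nec\bigvee_i p_i\Big),\\
\Psi_n&=\ps(\pi_n\imp r)\vee(q_1\imp r)\vee\Big(\ps\Big(r\wedge\bigwedge_i p_i\Big)\imp p_1\Big).
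\end{align*}
Informally, a world omitting $r$ uses the $q_i$ to select one of the $p_i$ at each time, in such a way that the selected truth value never changes.

\begin{lem}\label{lemValid}
We have $\Phi_n\in\iltl\cap\lan_\nec$ and $\Psi_n\in\gtl\cap\lan_\ps$.
\end{lem}

\begin{proof}
Suppose that $x\models\nec\pi_n\wedge q_1$ and $x\not\models r$.
Then $r$ fails at every $S^tx$.
So we can choose indices $i_0=1,i_1,i_2,\dots$ with $S^tx\models q_{i_t}\wedge(p_{i_t}\iiff\nx p_{i_{t+1}})$.
If $y\leq x$ and $y\models p_1$, it follows that $S^ty\models p_{i_t}$ for all $t$.
Thus $\Phi_n$ is valid.

For $\Psi_n$, fix a point of a G\"odel model at which the first two disjuncts fail.
Write $\varphi(t)$ for the downward closed subset of $W$ on which $\varphi$ holds $t$ moments later.
These sets are linearly ordered by inclusion, and our assumption gives $q_1(0)\supsetneq r(0)$ and $\pi_n(t)\supsetneq r(t)$ for all $t$.
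Evaluating $r\iiff\nx r$ at an element of $\pi_n(t)\setminus r(t)$ shows that $r(t+1)=r(t)$.
Call this constant set $D$.

Suppose that $q_i(t)\supsetneq D$.
Evaluating $\pi_n$ at an element of $(\pi_n(t)\cap q_i(t))\setminus D$ gives $j$ with
\[q_j(t+1)\supsetneq D\qquad\text{and}\qquad p_j(t+1)\cap D=p_i(t)\cap D.\]
By induction, for each $t$ there is $i$ with $p_i(t)\cap D=p_1(0)\cap D$.
Hence the third disjunct holds.
\end{proof}

Let $W$ be $\mathbb Z$ with a greatest element added.
Its downward closed subsets form the chain
\[V:\qquad -\infty<\dots<-1<0<1<\dots<+\infty<\top ,\]
where $-\infty$ is the empty set, an integer stands for the set of integers up to it, $+\infty$ is $\mathbb Z$, and $\top$ is $W$.
In a G\"odel model on $W\times\mathbb N$ with the successor function, each formula has a value in $V$ at each time.
Conjunction and disjunction are minimum and maximum.
The value of $u\imp u'$ is $\top$ if $u\leq u'$, and $u'$ otherwise.
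The tenses $\ps$ and $\nec$ take the supremum and infimum of the present and future values.
For $m\in\mathbb Z$, the translation $u\mapsto u+m$ extends to an automorphism of $V$ fixing each element of $C=\{-\infty,+\infty,\top\}$.

\begin{defn}
A \define{profile} is a function $f\colon[n]\to V$ of one of three kinds: the constant $-\infty$; a function $i\mapsto c-i$ with $c\in\mathbb Z$; or any function into $\{+\infty,\top\}$.

The algebra $\mathfrak A_n$ consists of the functions $a\colon[n]\times[n]\times\mathbb Z\to V$ for which there are a profile $f$ and a number $M$ such that, for all $i$ and $j$,
\[a(i,j,t)=f(i)\ \text{ if }t\leq-M,\qquad a(i,j,t)=f(j)\ \text{ if }t\geq M.\]
We call $f$ the profile of $a$.
The propositional operations are pointwise, and $(\nx a)(i,j,t)=a(i,j,t+1)$.
The functions $\ps a$ and $\nec a$ are constant.
Their values are, respectively, the least upper bound and the greatest lower bound \emph{in $C$} of the values of $a$.
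\end{defn}

These operations are well defined.
Indeed, two distinct profiles are either both of the third kind, or one is strictly below the other at every argument.
So profiles are closed under pointwise $\wedge$, $\vee$ and $\imp$.
Constants with values in $C$ are profiles too.

\begin{lem}\label{lemFail}
Some valuation in $\mathfrak A_n$ sends neither $\Phi_n$ nor $\Psi_n$ to the constant $\top$.
\end{lem}

\begin{proof}
Let $\sigma(i,j,t)$ be $i$ if $t<0$, and $j$ otherwise.
Interpret $r$ as the constant $+\infty$ and $p_l$ as $l-\sigma$.
Interpret $q_l$ as $\top$ where $\sigma=l$, and as $+\infty$ elsewhere.

Consider a point where $\sigma=l$, and let $l'$ be the value of $\sigma$ one moment later.
There $\nx q_{l'}$ has value $\top$, while $p_l$ and $\nx p_{l'}$ both have value $0$.
Every other $q_i$ has the value of $r$.
Hence $\pi_n$ is constantly $\top$, and so is $\nec\pi_n$.
Since the $p_l$ take integer values, $\nec\bigvee_ip_i$ has value $-\infty$ and $\ps(r\wedge\bigwedge_ip_i)$ has value $+\infty$.
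At a point where $\sigma=1$, both $\Phi_n$ and $\Psi_n$ therefore have value $+\infty$.
\end{proof}

In contrast, a small number of variables cannot distinguish $\mathfrak A_n$ from a model.

\begin{lem}\label{lemSmall}
Let $n>2^k$, and let $v$ be a valuation in $\mathfrak A_n$.
Let $\Sigma\subseteq\lan_{\ps\nec}$ be finite, closed under subformulas, and contain at most $k$ variables.
There is a G\"odel model in which each $\varphi\in\Sigma$ is globally true if and only if $v(\varphi)$ is the constant $\top$.
\end{lem}

\begin{proof}
Write $f_\varphi$ for the profile of $v(\varphi)$.
Since $n>2^k$, there are $i_0<i_1$ such that $f_p(i_0)=f_p(i_1)$ for every variable $p\in\Sigma$ whose profile is of the third kind.
Put $\delta=i_1-i_0$.
Then
\begin{equation}\label{eqShift}
f_\varphi(i_1)=f_\varphi(i_0)-\delta\qquad\text{for all }\varphi\in\Sigma .
\end{equation}
For variables, this is immediate in each of the three kinds.
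It extends to compound formulas because translations are automorphisms, $\nx$ does not change the profile, and $\bot$, $\ps$ and $\nec$ yield constants in $C$.

Choose one $M$ that works for all $v(\varphi)$ with $\varphi\in\Sigma$.
For $i,j\in[n]$ and $m\in\mathbb Z$, the \emph{block} $(i,j,m)$ is the sequence of tuples
\[\big(v(\varphi)(i,j,t)+m\big)_{\varphi\in\Sigma}\qquad(t=-M,\dots,M).\]
It begins with $(f_\varphi(i)+m)_\varphi$ and ends with $(f_\varphi(j)+m)_\varphi$.
We allow one block to follow another if its first tuple equals the other's last.
Thus $(i,j,m)$ may be followed by any $(j,j',m)$.
By \eqref{eqShift}, the block $(i_0,i_1,m)$ may also be followed by $(i_0,i_1,m-\delta)$, and $(i_1,i_0,m)$ by $(i_1,i_0,m+\delta)$.

From any block we can therefore move to one of these two special pairs of indices, raise or lower $m$ as far as we like, and then move to any pair $(i,j)$.
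So there is an infinite sequence of blocks, each allowed to follow the preceding one, in which every pair $(i,j)$ occurs with values of $m$ unbounded above and below.
Concatenate these blocks, and let $g_\varphi(s)$ be the $\varphi$-entry of the $s$th tuple.
Give each variable $p\in\Sigma$ the value $g_p(s)$ at time $s$.

We claim that each $\varphi\in\Sigma$ has value $g_\varphi(s)$ at time $s$.
The propositional cases hold because translations are automorphisms.
The case of $\nx$ is clear inside a block.
At the end of $(i,j,m)$, the $\nx\varphi$-entry is $f_\varphi(j)+m$, which is the $\varphi$-entry of the next tuple.

For the other tenses, consider any tail of $g_\varphi$.
Its entries are translates of values of $v(\varphi)$, and each value of $v(\varphi)$ occurs in it translated by amounts unbounded in both directions.
The supremum and infimum of the tail are therefore the least upper bound and the greatest lower bound in $C$ of the values of $v(\varphi)$.
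These are the constant values of $v(\ps\varphi)$ and $v(\nec\varphi)$, and they are fixed by translations.
This proves the claim.

Finally, $g_\varphi$ is constantly $\top$ if and only if $v(\varphi)$ is.
\end{proof}

\begin{theorem}\label{thmNeg}
Consider any set of rules over $\lan_{\ps\nec}$, each of which is sound for G\"odel models and contains at most $k$ variables.
If $n>2^k$, then neither $\Phi_n$ nor $\Psi_n$ is derivable from these rules.
\end{theorem}

\begin{proof}
Take one of the rules and a valuation in $\mathfrak A_n$ that sends its premises to $\top$.
Apply Lemma~\ref{lemSmall} to the subformulas of the rule.
The premises are globally true in the resulting model, hence so is the conclusion, and so the valuation sends the conclusion to $\top$.
The same holds for substitution instances, since a substitution followed by a valuation is a valuation.
Thus every derivable formula is sent to $\top$ by every valuation.
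Now apply Lemma~\ref{lemFail}.
\end{proof}

Together with Lemma~\ref{lemValid} and Theorem~\ref{thmGodel}, this gives our classification.

\begin{corollary}
\begin{enumerate}
\item The logic $\gtl$ is finitely axiomatizable over $\lan_{\mathsf U}$ and $\lan_{\mathsf U\nec}$, and is not finitely axiomatizable over $\lan_\ps$, $\lan_\nec$ or $\lan_{\ps\nec}$.
\item Over $\lan_\nec$ or $\lan_{\ps\nec}$, no logic between $\iltl$ and $\gtl$, these two included, is finitely axiomatizable.
\end{enumerate}
\end{corollary}

The second item answers~\cite[Question 10]{zenger}.
It also applies to the logic $\sf ITL^p$ of persistent posets~\cite{tocl}, since G\"odel models are persistent.

\section{Concluding remarks}

Co-implication is not needed to axiomatize $\gtl$ or $\iltl$, but the finite calculi of~\cite{calc,biltl} have no counterparts over their three tenses alone.
For $\gtl$, the tense `until' can take its place.
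The fragment $\lan_\ps$ shows a further contrast: there $\iltl$ is finitely axiomatizable~\cite{eventually}, while $\gtl$ is not.

Two questions are left open.
Theorem~\ref{thmNeg} concerns rules in the sense of Definition~\ref{defFinite}.
It does not cover rules with freshness conditions on variables, or rules that preserve validity without preserving global truth, and we do not know whether the theorem extends to finite sets of the latter.
We also do not know whether $\iltl$ is finitely axiomatizable over $\lan_{\mathsf U\nec}$.
The proof of Proposition~\ref{propUntil} compares labels by their size, which works only when the order is linear.

\begin{thebibliography}{99}

\bibitem{calc} J.~P. Aguilera, M.~Di\'eguez, D.~Fern\'andez-Duque and B.~McLean.
A G\"odel calculus for linear temporal logic.
In \emph{Proceedings of KR}, 2022. arXiv:2205.05182.

\bibitem{time} J.~P. Aguilera, M.~Di\'eguez, D.~Fern\'andez-Duque and B.~McLean.
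Time and G\"odel: fuzzy temporal reasoning in PSPACE.
In \emph{Proceedings of WoLLIC}, 2022. arXiv:2205.00574.

\bibitem{aij} J.~P. Aguilera, M.~Di\'eguez, D.~Fern\'andez-Duque and B.~McLean.
G\"odel--Dummett linear temporal logic.
\emph{Artificial Intelligence}, 338:104236, 2025.

\bibitem{tocl} P.~Balbiani, J.~Boudou, M.~Di\'eguez and D.~Fern\'andez-Duque.
Intuitionistic linear temporal logics.
\emph{ACM Transactions on Computational Logic}, 21(2), 2020.

\bibitem{jungle} J.~Boudou, M.~Di\'eguez, D.~Fern\'andez-Duque and P.~Kremer.
Exploring the jungle of intuitionistic temporal logics.
\emph{Theory and Practice of Logic Programming}, 2021. arXiv:1912.12895.

\bibitem{jelia} J.~Boudou, M.~Di\'eguez, D.~Fern\'andez-Duque and F.~Romero.
Axiomatic systems and topological semantics for intuitionistic temporal logic.
In \emph{Proceedings of JELIA}, 2019. arXiv:1803.05077.

\bibitem{infinitary} S.~Chopoghloo and M.~Moniri.
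A strongly complete axiomatization of intuitionistic temporal logic.
\emph{Journal of Logic and Computation}, 31, 2021.

\bibitem{eventually} M.~Di\'eguez and D.~Fern\'andez-Duque.
An intuitionistic axiomatization of `eventually'.
In \emph{Advances in Modal Logic}, volume 12, 2018.

\bibitem{dtl} D.~Fern\'andez-Duque.
Non-finite axiomatizability of dynamic topological logic.
\emph{ACM Transactions on Computational Logic}, 15(1), 2014.

\bibitem{biltl} D.~Fern\'andez-Duque, B.~McLean and L.~Zenger.
A sound and complete axiomatisation for intuitionistic linear temporal logic.
In \emph{Proceedings of KR}, 2024.

\bibitem{cyclic} G.~Men\'endez Turata.
\emph{Cyclic Proof Systems for Modal Fixpoint Logics}.
PhD thesis, University of Amsterdam, 2024.

\bibitem{monk} J.~D. Monk.
Nonfinitizability of classes of representable cylindric algebras.
\emph{Journal of Symbolic Logic}, 34, 1969.

\bibitem{zenger} L.~Zenger.
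\emph{Intuitionistic Dynamic Logic}.
PhD thesis, Ghent University. arXiv:2607.13528, 2026.

\end{thebibliography}

\end{document}
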